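\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact risk of the nearest neighbor rule\\ in high and infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a labelled sample of size $n$, the nearest neighbor rule predicts the label of a new point by a vote among the $k$ closest observations. Its known rates of convergence rest on the shrinking of the neighborhoods, and they say nothing once the dimension exceeds $\log n$. This paper determines the risk of the rule, in large or infinite dimension, when the observation is a labelled signal plus an independent Gaussian noise with arbitrary covariance $\Sigma$. We prove that each neighbor votes according to the Bayes posterior computed with the wrong covariance $\Sigma+\tau\,\Id$, where $\tau$ solves an explicit equation involving only $\Sigma$ and $\log(n/k)$. The bound is non-asymptotic and its constants are universal. The law of the signal is arbitrary apart from one entropy condition, which cannot be weakened. We deduce a necessary and sufficient condition for universal consistency in the presence of irrelevant features, the phase diagram of the rule in white noise, a closed formula for two Gaussian classes, and the exact rate and constant for functional data. The equivalence persists for product log-concave noise, and no label-free choice of metric improves the order of the resulting sample size thresholds.
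\end{abstract}

\section{Introduction}

Binary supervised classification asks for a prediction of a label $Y\in\{0,1\}$ from an observation $X$, on the basis of $n$ independent copies of $(X,Y)$. The best prediction compares the regression function
$$\eta(x)=\PP(Y=1\mid X=x)$$
with $1/2$. The nearest neighbor rule \cite{FH} replaces $\eta(x)$ by the mean label of the $k$ sample points closest to $x$. It is routinely applied to data with hundreds or thousands of coordinates. The available theory falls into three groups.

\begin{itemize}
\item \textit{Fixed dimension $d$:} The rule is consistent for every distribution when $k\to\infty$ and $k/n\to0$ \cite{Stone}; see \cite{DGL,BD}. Gadat, Klein and Marteau \cite{GKM} obtained rates for marginals with unbounded support from small ball estimates, and looked for necessary and sufficient conditions of uniform consistency. Further rates and expansions are in \cite{Samworth,CD,CBS,ZL}. These rates control the bias through the radius of the neighborhood, typically of order $(k/n)^{1/d}$. This quantity does not vanish unless $d=o(\log n)$.
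\item \textit{Infinite dimension:} Consistency holds under a Besicovitch condition \cite{CG}, and covering arguments give logarithmic upper bounds \cite{BCG}. For Brownian trajectories with a drift, \cite{GGM} proves a logarithmic lower bound for a truncated version of the rule.
\item \textit{Growing dimension:} The concentration of distances is studied in \cite{BGRS,Pestov,VKDS}, and the limit $d\to\infty$ with $n$ fixed in \cite{HMN}. The computations of \cite{LI} suggest that irrelevant features force an exponential sample size. The experiments of \cite{Friedman} show, on the contrary, that a very large $k$ sometimes removes the curse of dimensionality. Kernel estimators with $n=e^{\alpha d}$ have been analyzed through the random energy model in \cite{BM,ZP}.
\end{itemize}

None of these works gives the error of the rule when $n$, $k$ and the dimension grow together. To our knowledge it was unknown even for two Gaussian classes with identity covariance.

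In this paper we compute this error in the model $X=S+W$. The labelled signal $(S,Y)$ has an unspecified law, and $W\sim\mathcal N(0,\Sigma)$ is an independent noise. The model includes Gaussian mixtures, noisy manifolds, multi-index models with Gaussian design, problems padded with irrelevant features, and functional data. Our contributions are of three kinds.

\paragraph{An equivalence principle} Let $\sigma_j^2$ be the eigenvalues of $\Sigma$, and define $\tau>0$ by
\begin{equation}\label{eq:intro}
\frac12\sum_j\left[\log\Big(1+\frac{\sigma_j^2}{\tau}\Big)-\frac{\sigma_j^2\,\tau}{(\sigma_j^2+\tau)^2}\right]=\log\frac nk .
\end{equation}
Theorem \ref{theo:main} states that the $k$ neighbors behave as $k$ independent draws from the posterior law that one would compute if the noise had covariance $\Sigma+\tau\,\Id$. The whole bias of the rule is therefore described by one number, which does not depend on the signal. The neighborhoods are not required to shrink.

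\paragraph{Exact risks} For two equally likely Gaussian classes with means $\pm m$, we obtain
$$\text{risk}=\N\left(-\frac{\ip{m}{(\Sigma+\tau\Id)^{-1}m}}{\sqrt{\ip{m}{\Sigma(\Sigma+\tau\Id)^{-2}m}+1/k}}\right)+o(1),$$
where $\N$ is the standard normal distribution function. The rule thus acts as a ridge discriminant with penalty $\tau$. For functional data we find the excess risk with its exact constant. In white noise we find the limiting risk for general signal laws. This reconciles \cite{LI} with \cite{Friedman}: the rule can learn from a subexponential sample, but only when the classes are balanced.

\paragraph{Necessary and sufficient conditions} With irrelevant Gaussian features of covariance $\Sigma$, $\|\Sigma\|\le1$, universal consistency holds if and only if
$$k\to\infty\qquad\text{and}\qquad\log(n/k)\gg1+\tr\Sigma^2 .$$
We also show that the two thresholds found in white noise, $k\log(n/k)\asymp d$ and $\log(n/k)\asymp d$, constrain every way of choosing the neighbors that ignores the labels.

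\medskip
Some ingredients have precedents. Exponential tilting is the classical approach to Gaussian small balls \cite{Sytaya,LL}. The left side of \eqref{eq:intro} is the exponent of a randomly centered ball, familiar in source coding \cite{DK} and quantization \cite{Dereich}. An equation of the same type locates the glass transition in \cite{BM}. The closest statement to ours is in \cite{ZP}, where a kernel smoother on the sphere is found to return a single-index target with a shrunken argument. Exponents, however, do not decide a vote. That requires the ratio of the masses of two shifted balls, with an error that is negligible even when this ratio is very close to $1$. We obtain such an estimate for random centers and all shifts at once, with universal constants.

The scope of the results is limited in three ways. The noise must be independent of the signal, so class-dependent covariances are excluded. The formulas do not cover $k$ proportional to $n$. For non-Gaussian noise we only prove a qualitative equivalence, in the regime $\log(n/k)\asymp d$.

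Section \ref{s:model} presents the model and the assumptions. Section \ref{s:main} states the equivalence principle, and Section \ref{s:cons} its consequences. The proofs are gathered in Appendix \ref{s:proofs}, except those that concern log-concave noise and sharpness, which are in Appendix \ref{s:lc}.

We write $(S',W',X',Y')$ for an independent copy of $(S,W,X,Y)$, and $\PP'$, $\EE'$ for integration over this copy only. The letters $c,C$ stand for positive constants that may change from line to line. The standard normal density is $\varphi$. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ stays between two positive constants. In asymptotic statements, everything may depend on $n$ unless it is said to be fixed.

\section{Signal-plus-noise setting and nearest neighbor classifier}\label{s:model}

\subsection{The classification problem}

The observation lives in $\RR^d$, or in a separable Hilbert space, and has the form
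$$X=S+W,\qquad W\text{ independent of }(S,Y).$$
We observe independent copies $(X_i,Y_i)_{1\le i\le n}$ of $(X,Y)$. The signals $S_i$ are hidden. The risk of a classifier is $\R(\Phi)=\PP(\Phi(X)\ne Y)$, where the probability also covers the sample. The Bayes classifier is $\Phi^*=\one_{\{\eta>1/2\}}$, and (see \cite{DGL})
\begin{equation}\label{eq:excess}
\R(\Phi)-\R(\Phi^*)=\EE\big[|2\eta(X)-1|\,\one_{\{\Phi(X)\ne\Phi^*(X)\}}\big].
\end{equation}

\subsection{The rule and the law of a neighbor}

Let $1\le k<n$, and order the sample as $(X_{(i)},Y_{(i)})$ by increasing distance to $X$. In all our models ties have probability zero. The rule is
$$\Phi_{n,k}(X)=\one\{Y_{(1)}+\dots+Y_{(k)}>k/2\}.$$
Let $Q_{n,k}$ be the law of $(S',Y')$ under $\PP'$, conditioned on $\|X'-X\|\le\|X_{(k+1)}-X\|$, and put $\eta_{n,k}=Q_{n,k}(Y'=1)$. The signals and labels of the $k$ neighbors are conditionally i.i.d.\ with law $Q_{n,k}$ (Lemma \ref{lem:cond}). Hence
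\begin{equation}\label{eq:risk}
\R(\Phi_{n,k})=\EE\,|Y-\maj_k(\eta_{n,k})|,\qquad \maj_k(q):=\PP(\mathrm{Bin}(k,q)>k/2).
\end{equation}
Our task is to compute $Q_{n,k}$.

\subsection{Baseline assumption and effective bandwidth}

For $\tau>0$, let $Q_\tau$ be the law of $(S',Y')$ when $\PP'$ is reweighted by $\exp(-\|X'-X\|^2/2\tau)$, and put $\eta_\tau(X)=Q_\tau(Y'=1)$. Let $\nu$ be the law of $W$, and let $\nu_{w,\tau}$ be $\nu$ reweighted by $\exp(-\|\cdot-w\|^2/2\tau)$. The average cost of this reweighting is
$$I(\tau)=\EE\,\mathrm{KL}(\nu_{W,\tau}\,|\,\nu).$$
From now on $\tau$ denotes the \textit{effective bandwidth}, defined by
\begin{equation}\label{eq:tau}
I(\tau)=\log(n/k).
\end{equation}

\paragraph{Assumption A1} (Gaussian noise) \textit{$W\sim\mathcal N(0,\Sigma)$, where $\Sigma$ is nonzero and of trace class, with eigenvalues $\sigma_j^2\ge0$.}

\medskip
Put $\Sigma_\tau=\Sigma+\tau\,\Id$ and $\gamma_j=\sigma_j^2/(\sigma_j^2+\tau)$. Under \textbf{A1}, the $j$th coordinate of $\nu_{w,\tau}$ has law $\mathcal N(\gamma_jw_j,(1-\gamma_j)\sigma_j^2)$. Therefore
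$$I(\tau)=\sum_j\psi(\gamma_j),\qquad\psi(\gamma):=\tfrac12\big[-\log(1-\gamma)-\gamma+\gamma^2\big].$$
The function $\psi$ increases from $0$ to $\infty$ on $[0,1)$, and $\psi(\gamma)\sim3\gamma^2/4$ at $0$. So \eqref{eq:tau} is the equation \eqref{eq:intro}, and it has a unique solution. Integrating out $W'$ gives
\begin{equation}\label{eq:etatau}
\eta_\tau(x)=\frac{\EE'\big[Y'\exp(-\frac12\ip{x-S'}{\Sigma_\tau^{-1}(x-S')})\big]}{\EE'\big[\exp(-\frac12\ip{x-S'}{\Sigma_\tau^{-1}(x-S')})\big]} .
\end{equation}
This is Bayes' formula for $\eta$, with $\Sigma_\tau$ in place of $\Sigma$.

\subsection{Dimension and entropy assumptions}

Define the \textit{effective dimension} of the noise and the \textit{local entropy} of the signal by
$$D=\sum_j\gamma_j^2,\qquad H(s)=-\log\EE'\exp\big(-\ip{S'-s}{\Sigma_\tau^{-1}(S'-s)}\big).$$
Our limit theorems use the following two conditions.

\paragraph{Assumption A2} (Large dimension) \textit{$D\to\infty$.}

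\paragraph{Assumption A3} (Moderate entropy) \textit{$H(S)/\sqrt D\to0$ in probability.}

\medskip
If $\tau\ge\|\Sigma\|$, then $\gamma_j\le1/2$ and $\psi(\gamma_j)\le\gamma_j^2$. Otherwise $\gamma_j\ge\sigma_j^2/(2\|\Sigma\|)$. Thus
\begin{equation}\label{eq:D}
D\ge\min\Big\{\log\frac nk,\ \frac{\tr\Sigma^2}{4\|\Sigma\|^2}\Big\}.
\end{equation}
In particular \textbf{A2} holds when $k/n\to0$ and $\Sigma=\Id_d$ with $d\to\infty$. It also holds when $k/n\to0$ and $\Sigma$ is fixed and of infinite rank, because then $\tau\to0$. Table \ref{tab} lists typical values of $\tau$ and $D$.

\begin{ex}
Assumption \textbf{A3} involves no smoothness, margin or density. It can be checked with the following bounds.
\begin{itemize}
\item If $S$ takes $N$ values, then $H(s)\le-\log\PP(S=s)$, so $\EE H(S)\le\log N$.
\item If $S$ lies in a ball of radius $\rho$ of an $r$-dimensional subspace, a partition into cells of diameter $\sqrt\tau$ gives $\EE H(S)\le1+r\log(1+4\rho/\sqrt\tau)$.
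\item Jensen's inequality always gives $\EE H(S)\le2\EE\|S\|^2/\tau$. When $\Sigma=\Id_d$ and $\log(n/k)=O(d)$, this covers every signal with $\EE\|S\|^2=o(\sqrt d)$, whatever its dimension.
\end{itemize}
\end{ex}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Noise & Range of $L=\log(n/k)$ & $\tau$ & $D$\\
\hline
$\Sigma=\Id_d$ & $1\ll L\ll d$ & $\sim\sqrt{3d/(4L)}$ & $\sim4L/3$\\
$\Sigma=\Id_d$ & $L\sim\psi(\gamma)\,d$ & $\sim1/\gamma-1$ & $\sim\gamma^2d$\\
$\Sigma=\Id_d$ & $L\gg d$ & $\sim e^{-2L/d}$ & $\sim d$\\
$\sigma_j^2=j^{-p}$, $p>1$ & $L\gg1$ & $\asymp L^{-p}$ & $\asymp L$\\
\hline
\end{tabular}
\caption{Effective bandwidth and effective dimension for several spectra.}\label{tab}
\end{table}

\section{The equivalence principle}\label{s:main}

\subsection{Gaussian noise}

One more quantity enters the bound. It measures how fast $Q_\tau$ varies with $\log\tau$. With $\Delta=S'-S$, put
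$$a(\Delta)=\tau\|\Sigma_\tau^{-1}\Delta\|^2,\qquad b(\Delta)=\tau^2\|\Sigma^{1/2}\Sigma_\tau^{-2}\Delta\|^2,$$
and define the \textit{sensitivity}
$$\beta=1\wedge\inf\Big\{x>0:\ \EE\exp\Big(\frac{a(\Delta)}x+\frac{b(\Delta)}{x^2}\Big)\le3\Big\}.$$
It never exceeds $1$, nor the essential supremum of $a(\Delta)+\sqrt{b(\Delta)}$.

\begin{theo}\label{theo:main}
There are universal constants $c,C>0$ with the following property. Assume \textbf{A1}, let the law of $(S,Y)$ be arbitrary, and let $1\le k<n$. If $1\le u\le h$ and $h\sqrt u\le c\sqrt D$, then
$$\PP\left(\|Q_{n,k}-Q_\tau\|_{TV}>C\beta h\sqrt{u/D}\right)\le\PP(H(S)>h)+13e^{-u}.$$
In particular, the same bound holds for $|\eta_{n,k}-\eta_\tau(X)|$.
\end{theo}

The proof never uses that $Y$ is binary, so the theorem also applies to regression and to multiclass problems.

The factor $\beta$ matters at both ends of the range of $n$. With a subexponential sample $\tau$ is large, and each neighbor carries very little information. With functional data $\tau$ is small, and the bias $\eta_\tau-\eta$ vanishes. In the examples of Section \ref{s:cons}, $\beta$ is no larger in order than the small effect under study, so the theorem controls a relative error.

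\begin{cor}\label{cor:risk}
Under \textbf{A1--A3}, $\eta_{n,k}=\eta_\tau(X)+o_{\PP}(\beta)$. If moreover
\begin{equation}\label{eq:nondeg}
\beta=O_{\PP}\big(|\eta_\tau(X)-\tfrac12|+k^{-1/2}\big),
\end{equation}
which is automatic for bounded $k$, then
$$\R(\Phi_{n,k})=\EE\,\big|Y-\maj_k(\eta_\tau(X))\big|+o(1).$$
\end{cor}

The order $\sqrt D$ in \textbf{A3} is the exact limit of the principle.

\begin{prop}\label{prop:sharp}
There is a sequence of models satisfying \textbf{A1}, \textbf{A2} and $H(S)\le C\sqrt D$ in which $\eta_{n,k}-\eta_\tau(X)$ does not tend to $0$ in probability.
\end{prop}

\subsection{Log-concave noise}

The definitions of $Q_\tau$ and $\tau$ make sense for other noises, and the principle remains true beyond the Gaussian case.

\begin{theo}\label{theo:lc}
Fix $M\ge1$ and let $d\to\infty$. Assume that the coordinates of $W\in\RR^d$ are independent, with even log-concave densities and variances in $[1/M,M]$. Assume also that $\|S\|\le M$ and $d/M\le\log(n/k)\le Md$. Then $\|Q_{n,k}-Q_\tau\|_{TV}\to0$ in probability.
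\end{theo}

\section{Consistency and exact risks}\label{s:cons}

\subsection{Irrelevant features}

We first extend Stone's theorem. Let $X=(U,W)$, where $(U,Y)$ has a fixed law on $\RR^r\times\{0,1\}$, $r\ge1$, and $W\sim\mathcal N(0,\Sigma_n)$ is an independent vector of any length. The Bayes risk does not depend on $W$.

\begin{theo}\label{theo:stone}
Assume that $0<\|\Sigma_n\|\le1$. Then $\R(\Phi_{n,k})\to\R(\Phi^*)$ for every law of $(U,Y)$ if and only if
$$k\to\infty\qquad\text{and}\qquad\frac{\log(n/k)}{1+\tr\Sigma_n^2}\to\infty .$$
\end{theo}

Distances are governed by $\tr\Sigma_n$, whereas consistency is governed by $\tr\Sigma_n^2$. Take for instance $\Sigma_n=d^{-1/2}\Id_d$ with $d\ge n$, and $U$ bounded. All the distances from $X$ to the sample are then equal up to a factor $1+o_{\PP}(1)$, which is the situation that \cite{BGRS} regards as meaningless. Yet the rule is consistent under Stone's original conditions. That concentration need not destroy neighborhood relations was observed in \cite{VKDS}.

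Corollary \ref{cor:risk} also describes what happens inside the critical range. Let $\Sigma_n=\Id_d$ with $d\to\infty$, let $U=\delta Y\in\RR$ with $\delta>0$, and let $\PP(Y=1)=\pi_1\in(0,1/2)$. Put $\ell=\log((1-\pi_1)/\pi_1)$. By \eqref{eq:etatau}, the minority class is recognized when $\delta^2/2\tau>\ell$. So, for $k\to\infty$, the limiting risk jumps from $\pi_1$ to $0$ as $\log(n/k)/d$ crosses $\psi\big(2\ell/(2\ell+\delta^2)\big)$.

\subsection{The phase diagram in white noise}

Let $\Sigma=\Id_d$, and let $(S,Y)$ have a fixed law with $S\in\RR^r\subset\RR^d$. Write $X^\circ$ for the first $r$ coordinates of $X$, put $\pi_1=\PP(Y=1)$, and define
$$q_\gamma(x)=\frac{\EE[Ye^{-\gamma\|x-S\|^2/2}]}{\EE[e^{-\gamma\|x-S\|^2/2}]},\qquad x\in\RR^r,\quad0\le\gamma\le1 .$$
This family joins $q_0=\pi_1$ to the regression function $q_1$.

\begin{theo}\label{theo:white}
Assume that $d\to\infty$, $k\to\infty$, $k/n\to0$ and $\log(n/k)/d\to\alpha\in[0,\infty]$.
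\begin{itemize}
\item[i)] If $\alpha>0$, then $\R(\Phi_{n,k})\to\PP\big(Y\ne\one\{q_\gamma(X^\circ)>1/2\}\big)$ with $\gamma=\psi^{-1}(\alpha)$. For $\alpha=\infty$ we have $\gamma=1$, and the limit is the Bayes risk.
\item[ii)] If $\alpha=0$ and $\pi_1\ne1/2$, then $\R(\Phi_{n,k})\to\min(\pi_1,1-\pi_1)$.
\item[iii)] Suppose that $\alpha=0$, $\pi_1=1/2$, $S$ is bounded and $m:=\EE[(2Y-1)S]\ne0$. Put $m_0=\frac12\EE[(2Y-1)\|S\|^2]$. If $k\log(n/k)/d\to\vartheta\in[0,\infty]$, then
$$\R(\Phi_{n,k})\to\EE\,\N\Big(-\sqrt{4\vartheta/3}\,(2Y-1)\big(\ip{X^\circ}m-m_0\big)\Big).$$
\end{itemize}
\end{theo}

With a subexponential sample, the rule is thus constant if the classes are unbalanced. If they are balanced and have different means, it is a linear classifier blurred by the noise of the vote. This explains the success of large values of $k$ in symmetric linear problems \cite{Friedman}, and shows that it depends on the symmetry.

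\subsection{Two Gaussian classes and functional data}

Let $\PP(Y=1)=1/2$ and $S=(2Y-1)m$. Put
$$A_1=\ip m{\Sigma_\tau^{-1}m},\qquad A_2=\ip m{\Sigma\Sigma_\tau^{-2}m}.$$

\begin{theo}\label{theo:lda}
Assume \textbf{A1} and $k\to\infty$.
\begin{itemize}
\item[i)] Under \textbf{A2}, uniformly in $m$,
$$\R(\Phi_{n,k})=\N\Big(-\frac{A_1}{\sqrt{A_2+1/k}}\Big)+o(1).$$
\item[ii)] Let $\Sigma$ and $m$ be fixed, and let $m_j$ be the coordinates of $m$ in an eigenbasis of $\Sigma$. Assume that $0<\sigma_j^2\sim c_1j^{-p}$ and $m_j^2/\sigma_j^2\sim c_2j^{-1-q}$, with $c_1,c_2>0$, $p>1$ and $0<q<2p$. Put $A_0=\sum_jm_j^2/\sigma_j^2$. If $k/n\to0$, then
$$\R(\Phi_{n,k})-\R(\Phi^*)\sim\frac{e^{-A_0/2}}{2\sqrt{2\pi A_0}}\left(\frac{c_2\,K_{p,q}}{(\log(n/k))^{q}}+\frac1k\right),$$
where
$$K_{p,q}=\frac{\Gamma(q/p)\,\Gamma(2-q/p)}p\left(\frac{\pi(1-p^{-2})}{2\sin(\pi/p)}\right)^q.$$
\end{itemize}
\end{theo}

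For $\Sigma=\Id_d$ and $1\ll\log(n/k)\ll d$, the first formula becomes $\N(-\|m\|^2/\sqrt{\|m\|^2+d/n_0})$ with $n_0=\frac43k\log(n/k)$. This is the familiar asymptotic error of the linear rule that estimates $m$ from $n_0$ observations.

The second formula applies to the diffusion $dX(t)=(2Y-1)f(t)\,dt+dW(t)$ on $[0,1]$, with the $L^2$ distance. Here $p=2$, and the $m_j/\sigma_j$ are the coefficients of $f$ in the basis $\sqrt2\cos((j-\frac12)\pi t)$. If they are asymptotic to a multiple of $j^{-s-1/2}$ with $0<s<2$, the excess risk has exact order $(\log(n/k))^{-2s}+1/k$. In this model, \cite{GGM} proved a worst-case lower bound $(\log n)^{-2s}$ for a truncated rule with a prescribed $k$, and showed that the minimax rate for separated drifts is $n^{-2s/(2s+1)}$ up to logarithms.

\subsection{Non-consistency for every metric}

The two thresholds of Theorem \ref{theo:white} are not defects of the Euclidean distance. Call \textit{selection} any measurable way of choosing $k$ indices from $(X,X_1,\dots,X_n)$, without the labels. The $k$ nearest neighbors for any metric form a selection, even if the metric is learned from the $X_i$.

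\begin{theo}\label{theo:metric}
Let $X\sim\mathcal N(0,\Id_d)$ with $d\ge2$. Let $\R_j$ be the risk when $Y=\one\{X^{(j)}>x_0\}$, where $X^{(j)}$ is the $j$th coordinate, so that the Bayes risk is zero. Let $\Phi$ be the majority vote over any selection.
\begin{itemize}
\item[i)] If $\PP(Y=1)=1/2$, then $\max_j\R_j(\Phi)\ge\frac12-\sqrt{k\log(en/k)/(2d)}$. The Euclidean rule is consistent when $k\to\infty$, $k/n\to0$ and $k\log(n/k)/d\to\infty$.
\item[ii)] If $\PP(Y=1)=1/4$, then $\max_j\R_j(\Phi)\ge\frac18-\sqrt{2\log(n/k)/d}$. The Euclidean rule is consistent when $k\to\infty$ and $\log(n/k)/d\to\infty$.
\end{itemize}
\end{theo}

\appendix
\section{Proofs}\label{s:proofs}

Two lemmas and the classical facts (F1)--(F6) are collected in Section \ref{s:tech}. We use the following notation throughout. Given the new point, with $(S,W)=(s,w)$, and a vector $\Delta$, put
$$F_\Delta(t)=\PP'\big(\tfrac12\|w-\Delta-W'\|^2\le t\big),\quad M_\Delta(z)=\EE'e^{-\frac z2\|w-\Delta-W'\|^2},\quad\omega_\Delta=\frac{M_\Delta(1)}{M_0(1)}.$$
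Under $\EE'$, it is understood that $\Delta=S'-s$. Put
$$F=\EE'F_\Delta,\qquad Z=\EE'\omega_\Delta,\qquad t^*=\tfrac12\|X_{(k+1)}-X\|^2 .$$
With respect to the law of $(S',Y')$, the density of $Q_{n,k}$ is $F_\Delta(t^*)/F(t^*)$. When $\tau=1$, the density of $Q_\tau$ is $\omega_\Delta/Z$. Each $F_\Delta$ is continuous. It is also log-concave, by (F2) and the concavity of the radius $\sqrt{2t}$.

\subsection{Proof of Theorem \ref{theo:main}}

Dividing $X$ by $\sqrt\tau$ changes none of the quantities in the statement, so we assume $\tau=1$. If $\beta=0$, then $S$ is constant and $Q_{n,k}=Q_\tau$. So we assume $\beta>0$. Put
$$\kappa=K\sqrt{u/D},$$
where the universal constant $K\ge1$ is fixed in the last step. The constants $C$ below do not depend on $K$. Once $K$ is fixed, we take $c$ small. The hypothesis $h\sqrt u\le c\sqrt D$ then ensures that $D\ge32$, that $u\le D/16$, that $h\le\sqrt D$, and that $\kappa h\le Kc$ is as small as we need. In particular $\kappa\le1/4$.

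In an eigenbasis of $\Sigma$, write $w_j=\sigma_j\xi_j$ with $\xi_j$ independent standard normal. For $\operatorname{Re}z>0$,
\begin{equation}\label{eq:M}
M_\Delta(z)=\prod_j(1+z\sigma_j^2)^{-1/2}\exp\Big(-\frac{z(w_j-\Delta_j)^2}{2(1+z\sigma_j^2)}\Big).
\end{equation}
It follows that $\omega_\Delta=\exp\ip{w-\Delta/2}{\Sigma_1^{-1}\Delta}$, and that
\begin{equation}\label{eq:g}
M_\Delta(z)=M_0(z)\,\omega_\Delta\,e^{(z-1)g_\Delta(z)},\qquad g_\Delta(z)=\sum_j\frac{(w_j-\Delta_j/2)\Delta_j}{(1+\sigma_j^2)(1+z\sigma_j^2)} .
\end{equation}
We will show that $F_\Delta\approx\omega_\Delta F_0$ on an interval that contains $t^*$.

\paragraph{Step 1: the unshifted ball}
For $\lambda>0$, let $m_\lambda=-(\log M_0)'(\lambda)$ and $v_\lambda=(\log M_0)''(\lambda)$. These are the mean and the variance of $V=\frac12\|w-W'\|^2$ when its law is reweighted by $e^{-\lambda V}$. Put $J(\lambda)=-\log M_0(\lambda)-\lambda m_\lambda$, so that $J'(\lambda)=\lambda v_\lambda$. With $\gamma_j(\lambda)=\lambda\sigma_j^2/(1+\lambda\sigma_j^2)$, equations \eqref{eq:M} and \eqref{eq:tau} give
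\begin{equation}\label{eq:Jv}
J(1)=\log\frac nk+\frac12\sum_j\gamma_j^2(\xi_j^2-1),\qquad\lambda^2v_\lambda=\sum_j\gamma_j(\lambda)^2\Big[\frac12+(1-\gamma_j(\lambda))\xi_j^2\Big].
\end{equation}
By (F1), we have $|\sum_j\gamma_j^2(\xi_j^2-1)|\le4\sqrt{Du}\le D$ outside an event of probability $2e^{-u}$, which we discard. For $\lambda\in[\frac34,\frac54]$ we have $\gamma_j^2/2\le\gamma_j(\lambda)^2\le2\gamma_j^2$. Hence, for such $\lambda$,
\begin{equation}\label{eq:Jbounds}
|J(1)-\log(n/k)|\le2\sqrt{Du},\qquad D/4\le\lambda^2v_\lambda\le5D,\qquad J'(\lambda)\ge D/5 .
\end{equation}

The function $p_\lambda(t)=\lambda e^{-\lambda t}F_0(t)/M_0(\lambda)$ is the density of the reweighted $V$ plus an independent exponential variable of rate $\lambda$. It is log-concave and at most $\lambda$. Its mean is $m_\lambda+1/\lambda$, and its variance is $v_\lambda+\lambda^{-2}\le CD$. Let $t_\lambda$ be any mode of $p_\lambda$. By (F3), $p_\lambda(t_\lambda)\ge1/(C\sqrt D)$ and $|t_\lambda-m_\lambda|\le C\sqrt D$. Therefore
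\begin{equation}\label{eq:mode}
M_0(\lambda)e^{\lambda t_\lambda}\le C\sqrt D\,F_0(t_\lambda),\qquad|\log F_0(t_\lambda)+J(\lambda)|\le C\sqrt D .
\end{equation}
A point $t$ is a mode of $p_\lambda$ exactly when $\lambda$ is a supergradient of the concave function $\log F_0$ at $t$. Supergradients decrease with $t$. So $t_{1+\kappa}\le t_{1-\kappa}$, and every point of
$$\mathcal T=[t_{1+\kappa},t_{1-\kappa}]$$
is a mode of some $p_\lambda$ with $|\lambda-1|\le\kappa$.

\paragraph{Step 2: the shifted balls}
Let $t\in\mathcal T$, take such a $\lambda$, and write $z=\lambda+iy$. We have
$$\operatorname{Re}\frac z{1+z\sigma_j^2}\ge\frac\lambda{1+\lambda\sigma_j^2},\qquad\frac{|1+z\sigma_j^2|^2}{(1+\lambda\sigma_j^2)^2}=1+\frac{y^2\gamma_j(\lambda)^2}{\lambda^2}\ge\Big(1+\frac{y^2}2\Big)^{\gamma_j(\lambda)^2}.$$
By \eqref{eq:M}, for every $\Delta$,
\begin{equation}\label{eq:decay}
|M_\Delta(z)|\le M_\Delta(\lambda)\,(1+y^2/2)^{-D/8}.
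\end{equation}

The function $g_\Delta$ is bounded and holomorphic on $\operatorname{Re}z>0$. It is therefore the Poisson integral of its values on the line $\operatorname{Re}z=\frac12$. Since $\lambda-\frac12\in[\frac14,\frac34]$,
$$\frac{\lambda-\frac12}{(\lambda-\frac12)^2+(x-y)^2}\le\frac4{1+(x-y)^2}\le\frac{8(1+y^2)}{1+x^2}.$$
Hence
\begin{equation}\label{eq:T}
|g_\Delta(z)|\le8(1+y^2)\,T_\Delta,\qquad T_\Delta:=\int_{\RR}\big|g_\Delta(\tfrac12+ix)\big|\frac{dx}{\pi(1+x^2)} .
\end{equation}
The quantity $T_\Delta$ does not depend on $t$ or $\lambda$. Taking $y=0$ in \eqref{eq:g} and \eqref{eq:T} gives $M_\Delta(\lambda)\le M_0(\lambda)\,\omega_\Delta e^{8\kappa T_\Delta}$.

We now use $|e^\zeta-1|\le|\zeta|\max(1,|e^\zeta|)$ in \eqref{eq:g}, and then \eqref{eq:decay} for both $M_\Delta$ and $M_0$:
\begin{align*}
|M_\Delta(z)-\omega_\Delta M_0(z)|&\le|z-1|\,|g_\Delta(z)|\,\max\{|M_\Delta(z)|,\ \omega_\Delta|M_0(z)|\}\\
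&\le8\,M_0(\lambda)\,\omega_\Delta T_\Delta e^{8\kappa T_\Delta}\,(\kappa+|y|)(1+y^2)(1+y^2/2)^{-D/8}.
\end{align*}
Since $D\ge32$ and $\kappa\ge D^{-1/2}$,
$$\int_{\RR}(\kappa+|y|)(1+y^2)(1+y^2/2)^{-D/8}dy\le C\Big(\frac\kappa{\sqrt D}+\frac1D\Big)\le\frac{C\kappa}{\sqrt D}.$$
The Laplace transform of $F_\Delta$ is $M_\Delta(z)/z$, which is integrable in $y$ by \eqref{eq:decay}. Fourier inversion gives $F_\Delta(t)=\frac1{2\pi}\int M_\Delta(z)e^{zt}z^{-1}dy$, and likewise for $F_0$. With the first inequality in \eqref{eq:mode}, we conclude that
\begin{equation}\label{eq:shift}
|F_\Delta(t)-\omega_\Delta F_0(t)|\le C\kappa\,\omega_\Delta T_\Delta e^{8\kappa T_\Delta}F_0(t)\qquad\text{for all $\Delta$ and all $t\in\mathcal T$}.
\end{equation}

\paragraph{Step 3: integration over the signal}
Fix $\Delta$, write $a=a(\Delta)$ and $b=b(\Delta)$, and let $\EE_w$ denote integration over $w\sim\mathcal N(0,\Sigma)$. Since $\Sigma_1^{-1}-\Sigma\Sigma_1^{-2}=\Sigma_1^{-2}$, we have $\EE_w\omega_\Delta=e^{-a/2}$. Reweighting the law of $w$ by $\omega_\Delta e^{a/2}$ shifts $w_j$ by $\gamma_j\Delta_j$.

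On the line $\operatorname{Re}z=\frac12$ we have $|1+z\sigma_j^2|\ge(1+\sigma_j^2)/2$. So, under the reweighted law, $g_\Delta(z)$ has a mean of modulus at most $a$. Its real and imaginary parts are Gaussian with variances at most $4b$. For $x>0$, the Cauchy--Schwarz inequality then bounds the reweighted expectation of $e^{x|g_\Delta(z)|}$ by $2e^{xa+8x^2b}$. Take $x=1/(8\beta)$ and apply Jensen's inequality to the integral that defines $T_\Delta$:
$$\EE_w\big[\omega_\Delta e^{T_\Delta/(8\beta)}\big]\le2\exp\Big(-\frac a2+\frac a{8\beta}+\frac b{8\beta^2}\Big).$$
If $\beta=1$, the right side is at most $2$, because $b\le a/4$. If $\beta<1$, its expectation over $\Delta=S'-S$ is at most $6$, by the definition of $\beta$ and monotone convergence. Also $\EE Z\le1$. By Markov's inequality, outside an event of probability $7e^{-u}$,
\begin{equation}\label{eq:upper}
\EE'\big[\omega_\Delta e^{T_\Delta/(8\beta)}\big]\le e^u,\qquad Z\le e^u .
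\end{equation}

Next we bound $Z$ from below. Write $|\Delta|^2=\ip\Delta{\Sigma_1^{-1}\Delta}$. Let $\bar\Delta$ be the mean of $\Delta$ when $\PP'$ is reweighted by $e^{-|\Delta|^2}$. It depends on $s$ but not on $w$. Jensen's inequality gives
$$Z\ge\exp\big(-H(s)+\ip w{\Sigma_1^{-1}\bar\Delta}+\tfrac12|\bar\Delta|^2\big).$$
The middle term is a centered Gaussian variable with standard deviation at most $|\bar\Delta|$. With probability at least $1-e^{-u}$, it is at least $-\sqrt{2u}\,|\bar\Delta|\ge-u-\frac12|\bar\Delta|^2$. We discard the opposite event, and also $\{H(S)>h\}$. Then
\begin{equation}\label{eq:Z}
e^{-2h}\le Z\le e^h .
\end{equation}

By \eqref{eq:upper} and \eqref{eq:Z}, $\int e^{T_\Delta/(8\beta)}dQ_\tau\le e^{3h}$. Jensen's inequality yields $\int e^{T_\Delta/(24\beta h)}dQ_\tau\le e$. Since $\kappa h$ is small and $\beta\le1$, we have $8\kappa\le1/(48\beta h)$, and so $T_\Delta e^{8\kappa T_\Delta}\le48\beta h\,e^{T_\Delta/(24\beta h)}$. Integrating \eqref{eq:shift} gives
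\begin{equation}\label{eq:L1}
\EE'|F_\Delta(t)-\omega_\Delta F_0(t)|\le\varepsilon ZF_0(t)\quad\text{for all }t\in\mathcal T,\qquad\varepsilon:=C\kappa\beta h\le\tfrac12 .
\end{equation}

\paragraph{Step 4: location of the radius}
By \eqref{eq:L1}, $F/(ZF_0)\in[\frac12,\frac32]$ on $\mathcal T$. Combine this with \eqref{eq:Jbounds}, \eqref{eq:mode} and \eqref{eq:Z}, and use $h\le\sqrt D$:
$$\log F(t_{1+\kappa})\le\log\frac kn-\Big(\frac K5-C\Big)\sqrt{Du},\qquad\log F(t_{1-\kappa})\ge\log\frac kn+\Big(\frac K5-C\Big)\sqrt{Du}.$$
Fix $K=5(C+1)$. By Lemma \ref{lem:cond}, $|\log F(t^*)-\log(k/n)|<u\le\sqrt{Du}$ outside an event of probability $3e^{-u}$. Since $F$ is nondecreasing, we then have $t^*\in\mathcal T$. At $t=t^*$, \eqref{eq:L1} gives
$$2\|Q_{n,k}-Q_\tau\|_{TV}=\EE'\Big|\frac{F_\Delta}F-\frac{\omega_\Delta}Z\Big|\le\frac{\EE'|F_\Delta-\omega_\Delta F_0|+|F-ZF_0|}{ZF_0}\le2\varepsilon .$$
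The discarded events have total probability at most $\PP(H(S)>h)+(2+7+1+3)e^{-u}$. \qed

\subsection{Proof of Corollary \ref{cor:risk}}

Fix $u\ge1$ and a small $\delta>0$, and apply Theorem \ref{theo:main} with $h=\delta\sqrt D$. We get
$$\limsup\PP\big(|\eta_{n,k}-\eta_\tau(X)|>C\beta\delta\sqrt u\big)\le13e^{-u}.$$
Since $u$ and $\delta$ are arbitrary, the first claim follows. Under \eqref{eq:nondeg}, Lemma \ref{lem:maj} shows that $\maj_k(\eta_{n,k})-\maj_k(\eta_\tau(X))\to0$ in probability. We conclude with \eqref{eq:risk}. \qed

\subsection{Proof of Theorem \ref{theo:stone}}

Here we do not rescale. The signal is orthogonal to the noise, so $F_\Delta(t)=F_0(t-\frac12\|U'-U\|^2)$. We view $\eta$ as a function of $U$.

\paragraph{Sufficiency}
Let $m_0$ and $v_0$ be the mean and the variance of $V=\frac12\|w-W'\|^2$. By \eqref{eq:Jv}, $v_\lambda\le v_0=\sum_j\sigma_j^4(\frac12+\xi_j^2)=O_{\PP}(\tr\Sigma_n^2)$. Thus $\log M_0(\lambda)\le-\lambda m_0+\lambda^2v_0/2$. The Chernoff and Chebyshev inequalities give, for $y\ge0$,
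$$F_0(m_0-y)\le e^{-y^2/(2v_0)},\qquad F_0(m_0+\sqrt{2v_0})\ge1/2 .$$
Suppose that $F_0(t)=e^{-L}$ with $2\le L<\infty$. Then $m_0-\sqrt{2v_0L}\le t<m_0+\sqrt{2v_0}$. The chord of $\log F_0$ from $t$ to $m_0+\sqrt{2v_0}$ therefore has slope at least $c\sqrt{L/v_0}$. By concavity,
\begin{equation}\label{eq:hazard}
F_0(t-y)\le F_0(t)\exp\big(-cy\sqrt{L/v_0}\big),\qquad y>0.
\end{equation}
This is trivially true when $F_0(t)=0$.

Fix $\delta>0$, and put $t=t^*-\delta^2/2$ and $P_\delta=\PP'(\|U'-U\|\le\delta)$. Almost surely $P_\delta>0$, and $F(t^*)\ge P_\delta F_0(t)$. By Lemma \ref{lem:cond}, $L\ge\log(n/k)-O_{\PP}(1)$. So $L$ and $L/v_0$ tend to infinity in probability. By \eqref{eq:hazard},
$$Q_{n,k}(\|U'-U\|>2\delta)\le\frac{F_0(t^*-2\delta^2)}{F(t^*)}\le\frac{\exp(-c\delta^2\sqrt{L/v_0})}{P_\delta}=o_{\PP}(1).$$
On the ball $B(U,2\delta)$, the density of $Q_{n,k}$ is a continuous nonincreasing function of $\|U'-U\|$. It is thus a mixture of indicators of closed balls centered at $U$. Hence
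$$|\eta_{n,k}-\eta(U)|\le\sup_{0<\rho\le2\delta}\EE'\big[\,|\eta(U')-\eta(U)|\ \big|\ \|U'-U\|\le\rho\,\big]+o_{\PP}(1).$$
By (F6), the supremum tends to $0$ almost surely as $\delta\to0$. So $\eta_{n,k}\to\eta(U)$ in probability. By \eqref{eq:excess} and Lemma \ref{lem:cond}, the excess risk is at most $2\EE|\eta_{n,k}-\eta(U)|+k^{-1/2}$, which tends to $0$.

\paragraph{Necessity}
If the condition fails, one of the following cases occurs along a subsequence. In each of them we only use the first coordinate of $U$.
\begin{itemize}
\item \textit{$k$ is constant.} Take $U=0$ and $\PP(Y=1)=1/3$. The excess risk equals $\maj_k(1/3)/3>0$.
\item \textit{$k/n\ge\varepsilon>0$.} Take $U=Y$ and $\PP(Y=1)=\varepsilon/4$. With probability tending to $1$, the whole sample contains fewer than $k/2$ labels equal to $1$. The risk tends to $\varepsilon/4$, and the Bayes risk is $0$.
\item \textit{$k\to\infty$, $k/n\to0$ and $\log(n/k)=O(\tr\Sigma_n^2)$.} We have $\psi(x/(1+x))\asymp\log(1+x^2)$ on $(0,\infty)$. Since $\sigma_j\le1$, concavity of the logarithm gives $I(\tau)\ge c\tr\Sigma_n^2\,\log(1+\tau^{-2})$. Hence $\tau\ge\tau_0$ for some $\tau_0>0$. Assumption \textbf{A2} holds by \eqref{eq:D}. Take $U=\sqrt{\tau_0}\,Y$ and $\PP(Y=1)=1/3$. Then $H\le\log3$, and \eqref{eq:etatau} gives $\eta_\tau(X)\le1/(1+2e^{-1/2})<1/2$. By Corollary \ref{cor:risk}, the risk tends to $1/3$, and the Bayes risk is $0$. \qed
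\end{itemize}

\subsection{Proof of Theorem \ref{theo:white}}

Put $\gamma_n=1/(1+\tau)$. Then $d\,\psi(\gamma_n)=\log(n/k)$, so $\gamma_n\to\gamma=\psi^{-1}(\alpha)$. By \eqref{eq:etatau}, $\eta_\tau(X)=q_{\gamma_n}(X^\circ)$. Assumption \textbf{A2} follows from \eqref{eq:D}. Assumption \textbf{A3} holds because $H(s)\le-\log\EE'e^{-\|S'-s\|^2}$, a finite function that does not depend on $n$. By Corollary \ref{cor:risk} and dominated convergence, $\eta_{n,k}\to q_\gamma(X^\circ)$ in probability.

If $q_\gamma(X^\circ)\ne1/2$ almost surely, then i) and ii) follow from \eqref{eq:risk}. This is the case in ii), where $q_0=\pi_1$. For $\gamma>0$ the function $q_\gamma$ is real analytic, so the only other possibility is $q_\gamma\equiv1/2$. Convolution with a Gaussian density is injective, so $Y$ is then a fair coin independent of $S$. Both sides of i) equal $1/2$ in that case.

In iii), $\gamma_n^2\sim4\log(n/k)/(3d)$. Since $S$ is bounded, $\beta=O(\gamma_n)$. Expanding the exponential and using $\EE(2Y-1)=0$, we find for each $x$
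$$2q_{\gamma_n}(x)-1=\gamma_n(\ip xm-m_0)+O(\gamma_n^2).$$
Almost surely $\ip{X^\circ}m\ne m_0$, so \eqref{eq:nondeg} holds. By Lemma \ref{lem:maj}, $\maj_k(\eta_\tau(X))$ converges almost surely to $\N\big(\sqrt{4\vartheta/3}\,(\ip{X^\circ}m-m_0)\big)$. Corollary \ref{cor:risk} concludes the proof. \qed

\subsection{Proof of Theorem \ref{theo:lda}}

Put $L=\ip X{\Sigma_\tau^{-1}m}$. Then $2\eta_\tau(X)-1=\tanh L$. Given $Y$, the variable $(2Y-1)L$ has law $\mathcal N(A_1,A_2)$. Also $H\le\log2$ and $\Delta\in\{0,\pm2m\}$.

\paragraph{Proof of i)}
Consider any sequence of vectors $m\ne0$; the case $m=0$ is trivial. Since $\|\tau\Sigma_\tau^{-1}\|\le1$, we have $a(2m)\le4A_1$ and $b(2m)\le4A_2$. Hence $\beta\le1\wedge4(A_1+\sqrt{A_2})$. For $\varepsilon\le1/2$, bounding the Gaussian density gives
$$\PP\big(|L|\le\varepsilon(A_1+\sqrt{A_2})\big)\le C\varepsilon .$$
So \eqref{eq:nondeg} holds. By Corollary \ref{cor:risk} and Lemma \ref{lem:maj},
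$$\R(\Phi_{n,k})=\EE\,\N\big(-\sqrt k\,(2Y-1)L\big)+o(1)=\N\Big(-\frac{\sqrt kA_1}{\sqrt{1+kA_2}}\Big)+o(1).$$

\paragraph{Proof of ii): the parameters}
Put $\theta_j=m_j/\sigma_j$, $e_i=\sum_j\theta_j^2(1-\gamma_j)^i$ for $i=1,2$, and $N=(c_1/\tau)^{1/p}$. Since $k/n\to0$, we have $N\to\infty$, and $\gamma_{\lceil Nx\rceil}\to1/(1+x^p)$ for $x>0$. By dominated convergence, $D\asymp N$ and
\begin{align*}
\log\frac nk&\sim\frac N2\int_0^\infty\Big[\log(1+x^{-p})-\frac{x^p}{(1+x^p)^2}\Big]dx=N\,\frac{\pi(1-p^{-2})}{2\sin(\pi/p)},\\
e_2&\sim\frac{c_2}{N^q}\int_0^\infty\frac{x^{2p-q-1}}{(1+x^p)^2}dx=\frac{c_2}{N^q}\,\frac{\Gamma(q/p)\Gamma(2-q/p)}p .
\end{align*}
Thus $e_2\sim c_2K_{p,q}(\log(n/k))^{-q}$. Moreover $e_1=O(N^{-(p\wedge q)}\log N)=o(\sqrt{e_2})$, because $q<2p$.

We have $a(2m)=4\sum_j\theta_j^2\gamma_j(1-\gamma_j)\le4e_1$ and $b(2m)=4\sum_j\theta_j^2\gamma_j^2(1-\gamma_j)^2\le4e_2$. Hence $\beta=O(\sqrt{e_2})$. Apply Theorem \ref{theo:main} with $h=u=(q+1)\log N$. It gives a deterministic $\varepsilon=o(\sqrt{e_2})$ such that
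\begin{equation}\label{eq:fine}
\PP\big(|\eta_{n,k}-\eta_\tau(X)|>\varepsilon\big)=o(e_2).
\end{equation}

\paragraph{Proof of ii): the excess risk}
Let $L_0=\sum_jm_jX^{(j)}/\sigma_j^2$, where the $X^{(j)}$ are the coordinates of $X$. Then $2\eta(X)-1=\tanh L_0$. The density $f_0$ of $L_0$ is bounded and continuous, and $f_0(0)=e^{-A_0/2}/\sqrt{2\pi A_0}$. Given $Y$, the pair $(L_0,L)$ is Gaussian, with mean $(2Y-1)(A_0,A_1)$, variances $A_0$ and $A_2$, and covariance $A_1$. Therefore
$$L=(A_1/A_0)L_0+G,$$
where $G$ is a centered Gaussian variable independent of $(L_0,Y)$. Since $A_1=A_0-e_1$ and $A_2=A_0-2e_1+e_2$, its variance is $A_2-A_1^2/A_0=e_2-e_1^2/A_0\sim e_2$.

Let $B_k$ be an independent variable with distribution function $\maj_k$. By \eqref{eq:risk}, $\Phi_{n,k}$ has the same risk as $\one\{\eta_{n,k}>B_k\}$. We compare this rule with
$$\widetilde\Phi=\one\{\eta_\tau(X)>B_k\}=\one\{L_0>\zeta\},\qquad\zeta=\frac{A_0}{A_1}\big(\operatorname{artanh}(2B_k-1)-G\big).$$
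The variable $\zeta$ is independent of $L_0$. Put $\delta^2=e_2+1/k$. By Lemma \ref{lem:maj}, $\EE\zeta^2\sim\delta^2$ and $\EE\zeta^4=O(\delta^4)$. The function $\Psi(y)=\int_0^y\tanh(l)f_0(l)\,dl$ satisfies $0\le\Psi(y)\le Cy^2$, and $\Psi(y)\sim f_0(0)y^2/2$ at $0$. By \eqref{eq:excess},
$$\R(\widetilde\Phi)-\R(\Phi^*)=\EE\Psi(\zeta)\sim f_0(0)\,\delta^2/2 .$$

It remains to bound the difference between the two rules. The event $B_k\notin[\frac14,\frac34]$ has probability $O(k^{-2})$. Outside this event and the one in \eqref{eq:fine}, the rules can only differ if $|\eta_\tau(X)-B_k|\le\varepsilon$, which forces $|L_0-\zeta|\le C\varepsilon$. By \eqref{eq:excess}, their risks differ by at most
$$C\varepsilon(\EE|\zeta|+\varepsilon)+o(e_2)+O(k^{-2})=o(\delta^2).$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{theo:metric}}

\paragraph{Lower bounds}
Both bounds use the standard tensorization of information over independent coordinates. Let $\mathbf X=(X_1,\dots,X_n)$, and let $\mathcal K$ be the selected set of indices. The joint law of $(X,\mathbf X,\mathcal K)$ does not depend on $j$.

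For i), write $\mathrm I$ for mutual information. The coordinates of $X$ are independent of each other and of $\mathbf X$, so
$$\sum_j\mathrm I\big(X^{(j)};(\mathcal K,\mathbf X)\big)\le\mathrm I(X;\mathcal K\mid\mathbf X)\le\log\binom nk\le k\log\frac{en}k .$$
Choose $j$ with the smallest term. The training labels are functions of $\mathbf X$, so the prediction is a function of $(\mathcal K,\mathbf X)$. Its error would be $1/2$ if $Y$ were independent of this pair. Pinsker's inequality gives the bound.

For ii), let $i$ be uniform on $\mathcal K$, and let $\mu=\mathcal N(0,\Id_d)$. For every Borel set $A$,
$$\PP\big((X,X_i)\in A\big)\le\frac1k\sum_{l\le n}\PP\big((X,X_l)\in A\big)=\frac nk\,(\mu\otimes\mu)(A).$$
So the law of $(X,X_i)$ has divergence at most $\log(n/k)$ from $\mu\otimes\mu$. For some $j$, the pair $(X^{(j)},X_i^{(j)})$ then has divergence at most $\log(n/k)/d$ from $\mathcal N(0,\Id_2)$. By Pinsker's inequality, $\PP(Y=Y_i=1)\le\frac1{16}+\sqrt{\log(n/k)/(2d)}$. When $\Phi=1$, more than half of the selected labels equal $1$. Hence
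$$\R_j(\Phi)\ge\tfrac14-\PP(Y=\Phi=1)\ge\tfrac14-2\,\PP(Y=Y_i=1),$$
which is the claim.

\paragraph{The Euclidean rule}
Take $U=X^{(j)}$ as the signal and the other $d-1$ coordinates as the noise. If $\log(n/k)/d\to\infty$, Theorem \ref{theo:stone} applies, and this settles ii). By passing to subsequences, it remains to treat i) when $\log(n/k)=O(d)$.

In that case $\tau$ is bounded from below and $\tau^{-2}\asymp\log(n/k)/d$. Assumption \textbf{A2} holds by \eqref{eq:D}, and $H(S)=O_{\PP}(1)$. We have $b=0$ and $a=(U'-U)^2/\tau$, so $\beta\le8/\tau$. By \eqref{eq:etatau}, $\eta_\tau(X)=\N\big(U/\sqrt{\tau(1+\tau)}\big)$. Corollary \ref{cor:risk} therefore gives
$$\eta_{n,k}-\tfrac12=\big(\eta_\tau(X)-\tfrac12\big)(1+o_{\PP}(1)).$$
With probability tending to $1$, this has the sign of $U$. Since $k/\tau^2\to\infty$, it is much larger than $k^{-1/2}$. By \eqref{eq:risk}, the risk tends to $0$. \qed

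\subsection{Auxiliary results}\label{s:tech}

The first lemma is the usual conditioning on the $(k+1)$th neighbor; see \cite{BD,CD}.

\begin{lemma}\label{lem:cond}
Given $(S,W,Y)$ and $t^*$, the signals and labels of the $k$ nearest neighbors, listed in random order, are i.i.d.\ with law $Q_{n,k}$. Moreover, for $u>0$,
$$\PP\big(|\log F(t^*)-\log(k/n)|\ge u\big)\le3e^{-u}.$$
\end{lemma}

\begin{proof}
Given $(S,W,Y)$, the variables $\frac12\|X_i-X\|^2$ are i.i.d.\ with continuous distribution function $F$. Condition on $t^*$ and on the set of the $k$ indices whose value is below $t^*$. The corresponding observations are independent, and each is only constrained to lie in the ball. This proves the first claim. Next, $F(t^*)$ has the law $\mathrm{Beta}(k+1,n-k)$. So $\EE F(t^*)\le2k/n$ and $\EE[1/F(t^*)]=n/k$. Markov's inequality gives the second claim.
\end{proof}

\begin{lemma}\label{lem:maj}
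Let $B_k$ have distribution function $\maj_k$, and put $\zeta_k=\operatorname{artanh}(2B_k-1)$.
\begin{itemize}
\item[i)] If $|q'-q|\le\varepsilon(|q-\frac12|+k^{-1/2})$ and $\varepsilon\le\frac12$, then $|\maj_k(q')-\maj_k(q)|\le C\varepsilon$.
\item[ii)] As $k\to\infty$, we have $\EE\zeta_k^2\sim1/k$, $\EE\zeta_k^4=O(k^{-2})$ and
$$\sup_{l\in\RR}\Big|\maj_k\Big(\frac{1+\tanh l}2\Big)-\N(\sqrt k\,l)\Big|\to0 .$$
\end{itemize}
\end{lemma}

\begin{proof}
The law of $B_k$ is $\mathrm{Beta}(\lfloor k/2\rfloor+1,k-\lfloor k/2\rfloor)$. It is uniform for $k=1$. For $k\ge2$, Stirling's formula bounds its density by
$$C\sqrt k\,(4q(1-q))^{k/2-1}\le C\sqrt k\,e^{-2k(q-1/2)^2}\le\frac C{|q-\frac12|+k^{-1/2}} .$$
Between $q$ and $q'$, the last denominator stays above half of its value at $q$. This gives i).

For ii), $2\zeta_k$ is the difference of the logarithms of two independent Gamma variables with shapes $k/2+O(1)$. So $\zeta_k$ has mean $O(1/k)$, variance $\sim1/k$ and fourth cumulant $O(k^{-3})$. By the delta method, $\sqrt k\,\zeta_k$ is asymptotically standard normal. The distribution functions converge uniformly because the limit is continuous.
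\end{proof}

We use the following classical facts.
\begin{itemize}
\item[(F1)] \cite[Lemma 1]{LM} Let the $\xi_j$ be independent standard normal, and let $a_j\ge0$ be summable. Then $|\sum_ja_j(\xi_j^2-1)|\le2(u\sum_ja_j^2)^{1/2}+2u\max_ja_j$ with probability at least $1-2e^{-u}$.
\item[(F2)] \cite{Borell} If $\nu$ is Gaussian or has a log-concave density, then $\nu((1-x)A+xB)\ge\nu(A)^{1-x}\nu(B)^x$ for balls $A,B$ and $x\in(0,1)$.
\item[(F3)] \cite{JR,LV} Consider a log-concave density on $\RR$ with standard deviation $s$. Its maximum lies between $1/(\sqrt{12}\,s)$ and $1/s$. Each of its modes is within $\sqrt3\,s$ of the mean. Its absolute central moment of order $i$ is at most $C_is^i$.
\item[(F4)] \cite{BL} A density on $\RR$ that is the product of $e^{-(x-y)^2/2\tau}$ and a log-concave function has variance at most $\tau$.
\item[(F5)] \cite[Proposition 2]{CS} If laws on $\RR$ with log-concave densities converge weakly to $\mathcal N(0,1)$, then the densities converge uniformly to $\varphi$.
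\item[(F6)] (Besicovitch; see \cite{BD}) Let $\mu$ be a probability measure on $\RR^r$, and let $f$ be bounded and measurable. For $\mu$-almost every $x$, the $\mu$-average of $|f-f(x)|$ over $B(x,\rho)$ tends to $0$ with $\rho$.
\end{itemize}

\section{The log-concave noise model}\label{s:lc}

\subsection{Proof of Theorem \ref{theo:lc}}

Constants may now depend on $M$. Let $\nu_j$ be the density of the coordinate $W_j$.

\paragraph{Normalization}
The function $I(\tau)$ is a sum of $d$ continuous, strictly decreasing terms, one for each coordinate. By Jensen's inequality, each term is at most $\EE(W_j-W_j')^2/2\tau\le M/\tau$. Each term is also at least $-\frac12\log(2\pi e\tau M)$, because the reweighted law has variance at most $\tau$ by (F4), and $\nu_j\le\sqrt M$ by (F3). So \eqref{eq:tau} has a unique solution, which stays in a compact subset of $(0,\infty)$. After rescaling and enlarging $M$, we assume $\tau=1$.

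\paragraph{One coordinate}
Put $\ell_j(y)=\log\EE'e^{-(y-W_j')^2/2}\le0$. Reweight the law of $W_j'$ by $e^{-(y-W_j')^2/2}$, and let $m_j(y)$ and $v_j(y)$ be the mean and the variance of $(y-W_j')^2/2$ under this law. The functions $\ell_j,m_j,v_j$ are even.

The cumulants of the reweighted $W_j'$ are the derivatives of $\ell_j(y)+y^2/2$. By (F4), $-1\le\ell_j''\le0$, so $|\ell_j'(y)|\le|y|$. By (F3), each higher derivative of $\ell_j$ is bounded. The mean of $y-W_j'$ is $-\ell_j'(y)$. Hence $m_j$ and $v_j$ are polynomials of degree at most two in $\ell_j'$, whose coefficients are polynomials in the higher derivatives. It follows that each $f_j\in\{\ell_j,m_j,v_j\}$ satisfies
$$|f_j(y)|+|f_j'(y)|+|f_j''(y)|\le C(1+y^2).$$
The variables $f_j'(W_j)$ are independent and symmetric. A second-order Taylor expansion then gives, for $\|\Delta\|\le2M$,
\begin{equation}\label{eq:taylor}
\EE\Big|\sum_j\big(f_j(W_j-\Delta_j)-f_j(W_j)\big)\Big|\le C .
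\end{equation}
The fourth central moment of $(y-W_j')^2/2$ is at most $C(1+y^4)$. Finally, $v_j$ is bounded from below on each bounded set, uniformly in $j$, because the reweighted density is uniformly bounded there.

\paragraph{The weights}
We have $\log\omega_\Delta=\sum_j(\ell_j(W_j-\Delta_j)-\ell_j(W_j))$. By concavity, $\log\omega_\Delta\le-\sum_j\Delta_j\ell_j'(W_j)$. We check that $\ell_j'(W_j)$ is sub-Gaussian.

From $0\ge\ell_j(y+\ell_j'(y))\ge\ell_j(y)+\ell_j'(y)^2/2$ we get $\ell_j'^2\le-2\ell_j$. Since $\nu_j$ is even and unimodal, $e^{\ell_j(y)}\ge e^{-1/2}\nu_j(y)$ for $|y|\ge1$. Therefore
$$\EE e^{\ell_j'(W_j)^2/4}\le e^{1/4}+e^{1/2}\int e^{\ell_j(y)/2}dy\le C .$$
The last step follows from the Cauchy--Schwarz inequality, because $e^{\ell_j}/\sqrt{2\pi}$ is a probability density with bounded second moment. By symmetry and independence, $\EE\omega_\Delta^2\le e^{C\|\Delta\|^2}\le C$. Also $\log Z\ge\EE'\log\omega_\Delta$. Together with \eqref{eq:taylor}, these two bounds give $\log Z=O_{\PP}(1)$.

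\paragraph{A local limit theorem}
The function $G_\Delta(t)=e^{-t}F_\Delta(t)/M_\Delta(1)$ is a log-concave density. It is the density of the sum of a standard exponential variable and of $d$ independent variables with means $m_j(W_j-\Delta_j)$ and variances $v_j(W_j-\Delta_j)$. Put
$$s_d^2=\sum_j\EE v_j(W_j)\asymp d,\qquad z(t)=\frac{t-\sum_jm_j(W_j)}{s_d}.$$
Take $\Delta=S'-S$. By \eqref{eq:taylor}, $G_\Delta$ has mean $\sum_jm_j(W_j)+O_{\PP}(1)$ and variance $s_d^2+O_{\PP}(\sqrt d)$. The sum of the fourth central moments is $O_{\PP}(d)$. Apply Lyapunov's theorem and (F5) along almost surely convergent subsequences. We obtain
\begin{equation}\label{eq:llt}
\Xi_\Delta:=\sup_t|s_dG_\Delta(t)-\varphi(z(t))|\to0\quad\text{in probability}.
\end{equation}
With probability tending to $1$, at least $d/2$ coordinates satisfy $|W_j|\le2\sqrt M$. On this event $G_\Delta$ has variance at least $cd$ for every $\|\Delta\|\le2M$, so $\Xi_\Delta\le C$ by (F3). The Cauchy--Schwarz inequality and the bounds on the weights now give
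$$\varepsilon:=\EE'[\omega_\Delta\Xi_\Delta]/Z\to0\quad\text{in probability}.$$

\paragraph{Conclusion}
Put $J=-\sum_j(\ell_j+m_j)(W_j)=\mathrm{KL}(\nu_{W,1}|\nu)$. Its mean is $\log(n/k)$ and its variance is $O(d)$. For all $t$,
$$F_\Delta(t)=e^{s_dz(t)-J}\,\omega_\Delta G_\Delta(t),\qquad F(t)=e^{s_dz(t)-J}\,\frac Z{s_d}\,\big(\varphi(z(t))+O(\varepsilon)\big).$$
So $\log F(t)=s_dz(t)-J+O_{\PP}(\log d)$, uniformly over any bounded range of $z(t)$. The function $F$ is nondecreasing, and $\log F(t^*)=-\EE J+O_{\PP}(1)$ by Lemma \ref{lem:cond}. Hence
$$z(t^*)=\frac{J-\EE J}{s_d}+o_{\PP}(1)=O_{\PP}(1).$$
As in Step 4 of the proof of Theorem \ref{theo:main}, $\|Q_{n,k}-Q_\tau\|_{TV}\le\varepsilon/\varphi(z(t^*))$. This tends to $0$ in probability. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Put $h=\sqrt d$ and $N=2\lceil e^h/2\rceil$. Work in $\RR^d\times\RR^N$, with standard Gaussian noise on the first factor only. Take $k=1$ and $n=\lceil e^d\rceil$. Then $\tau$ converges in $(0,\infty)$ and $D\asymp d$. Rescale so that $\tau=1$.

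Let $S/\sqrt h$ be uniform on the canonical basis of $\RR^N$, and give the label $1$ to half of these vectors. Then $H\le\log N\le C\sqrt D$. Two distinct values of $S$ satisfy $\frac12\|\Delta\|^2=h$. Since $Ne^{-h}\to1$,
$$Q_\tau(Y'=Y)=\frac{1+(N/2-1)e^{-h}}{1+(N-1)e^{-h}}\to\frac34 .$$

We now compute $Q_{n,k}(Y'=Y)$. With the notation of the previous proof,
$$F(t)=\frac{F_0(t)+(N-1)F_0(t-h)}N=\frac{e^{s_dz(t)-J}}N\big[G_0(t)+(1+o(1))\,G_0(t-h)\big].$$
The limit \eqref{eq:llt} holds for $G_0$, and $h/s_d$ converges to some $\rho\in(0,\infty)$. The argument above gives $z(t^*)=(J-\EE J+h)/s_d+o_{\PP}(1)$. By \eqref{eq:Jv}, this converges in law to a nondegenerate normal variable $\zeta$. Hence $Q_{n,k}(Y'=Y)$ converges in law to
$$\frac{\varphi(\zeta)+\varphi(\zeta-\rho)/2}{\varphi(\zeta)+\varphi(\zeta-\rho)},$$
which is almost surely different from $3/4$. Since $|\eta_{n,k}-\eta_\tau(X)|=|Q_{n,k}(Y'=Y)-Q_\tau(Y'=Y)|$, the proposition follows. \qed

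\end{document}
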